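\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cau}{\mathcal{C}}
\newcommand{\scat}{\mathcal{S}}
\newcommand{\db}{\bar\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{Estimates for the two-dimensional scattering map in $L^p$-spaces with
power weights, for potentials of any size\footnotetext{2020 MSC: 37K15,
secondary: 42B10, 35P25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scattering map of the defocusing Davey-Stewartson II equation in
$L^p$-spaces with power weights. We show that this non-linear map satisfies every
weighted case of Pitt's inequality for the Fourier transform, with a constant that
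does not depend on the potential. In the unweighted case, the Hausdorff-Young
inequality, the loss is at most a power of the logarithm of the $L^2$-norm. We also
obtain weighted estimates which are false for the Fourier transform.
\end{abstract}

\section{Introduction}\label{Introduction}

Brown, Lee and Ott \cite{BLO} and Brown and Ott \cite{BO} determined, up to boundary
cases, when certain Brascamp-Lieb forms are bounded on $L^p$-spaces with power
weights. Their motivation is a non-linear scattering map in the plane. This map
linearizes the defocusing Davey-Stewartson II equation \cite{BC} and is a basic tool
in the inverse conductivity problem \cite{BU}. The terms of its power series are
Brascamp-Lieb forms, and the first term is the Fourier transform. The question behind
this line of work is which estimates for the Fourier transform survive when all the
terms are added. Our goal is to answer this question for power weights, for the full
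map and with no restriction on the size of the potential.

Beals and Coifman \cite{BC} found a Plancherel identity for the map, and Brown
\cite{Brown} used the series to treat potentials that are small in $L^2$. Perry
\cite{Perry}, Astala, Faraco and Rogers \cite{AFR}, and Brown, Ott and Perry
\cite{BOP} treated large potentials in weighted Sobolev spaces. Nachman, Regev and
Tataru \cite{NRT} treated all of $L^2$ and proved
\begin{equation}\label{NRTbound}
|\scat q(k)|\leq C(\|q\|_{L^2})\,\mathcal{M}\hat q(k),
\end{equation}
where $\mathcal{M}$ is the Hardy-Littlewood maximal operator. This gives
Hausdorff-Young and Pitt inequalities with a constant $C(\|q\|_{L^2})$. That constant
comes from a compactness argument and its growth is not quantified. Since the
$L^2$-norm is invariant under the scaling of the problem, the dependence cannot be
removed by a dilation. In one dimension, Hausdorff-Young inequalities for large
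potentials follow from the work of Christ and Kiselev \cite{CK}, and Suragan
\cite{Suragan} recently obtained the constant one. Both arguments use the ordering of
the line.

To define the map, let $e_k(z)=\exp(\bar k\bar z-kz)$ for $k,z\in\C$. For
$q\in C_c^\infty(\C)$, let $m_1(\cdot,k)$ and $m_2(\cdot,k)$ solve
\begin{equation}\label{system}
\db m_1=e_kq\bar m_2,\qquad \db m_2=e_kq\bar m_1,\qquad
\lim_{|z|\to\infty}(m_1,m_2)=(1,0).
\end{equation}
The scattering map and the Fourier transform are
$$
\scat q(k)=\frac1\pi\int e_kq\bar m_1\,dz,\qquad
\hat q(k)=\frac1\pi\int e_kq\,dz .
$$
With this normalization the Fourier transform is unitary. The map of \cite{NRT} is
$q\mapsto -i\,\overline{\scat q(i\,\cdot)}$. By \cite[Theorem 1.2]{NRT}, that map is a
continuous involution of $L^2$ which preserves the norm. In particular, $\scat q$ is
defined for every $q\in L^2$.

As in \cite{BLO}, we put $\|f\|_{L^p_\beta}=\||\cdot|^\beta f\|_{L^p}$. The constants
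$C$ and $c$ depend only on the exponents and never on $q$. Our main results are the
following two theorems.

\begin{theorem}\label{HY}
Let $1<p<2$. For all $q\in L^2$,
$$
\|\scat q\|_{L^{p'}}\leq C\big(\log(2+\|q\|_{L^2})\big)^{2/p'}\|q\|_{L^p}.
$$
\end{theorem}

\begin{theorem}\label{Pitt}
Let $1<p\leq r<\infty$ and let $\alpha,\beta$ be real numbers, not both zero. The
estimate
\begin{equation}\label{goal}
\|\scat q\|_{L^r_{-\alpha}}\leq C\|q\|_{L^p_\beta}
\end{equation}
holds for all $q\in L^2$ if and only if
\begin{equation}\label{conditions}
0\leq\alpha<\frac2r,\qquad 0\leq\beta<\frac2{p'},\qquad
\frac1p+\frac1r+\frac{\beta-\alpha}2=1 .
\end{equation}
\end{theorem}

The conditions \eqref{conditions} are exactly those of Pitt's inequality for the
Fourier transform \cite{Pitt,Stein56,BH}. Thus, for $1<p\leq r<\infty$, the two
theorems leave one matter unsettled: we do not know if the logarithm in Theorem
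\ref{HY} can be removed.

The non-linearity also produces estimates that have no linear counterpart.

\begin{theorem}\label{Beyond}
Let $1<p<2$. For all $q\in L^2$,
\begin{equation}\label{exclusion}
\int|k|^{p-2}|\scat q(k)|^2\,dk\leq C\int|q(z)|^p\,dz .
\end{equation}
Further, let $2\leq r<p'$ and $\gamma=1/r-1/p'$. The set
$\{\scat q: q\in L^2,\ \|q\|_{L^p}\leq1\}$ is bounded in $L^r_{-\alpha}$ if
$p\gamma<\alpha\leq2\gamma$. It is unbounded if $\alpha<p\gamma$ or $\alpha>2\gamma$.
\end{theorem}

For the Fourier transform, dilations show that only $\alpha=2\gamma$ is possible.

We do not use the series for $\scat$. The similarity principle of Bers and Vekua
\cite{Vekua} expresses $\scat q(k)$ through integrals of $e_kq$ against unimodular
functions. The main new step is an estimate for these functions in the Besov space
$\dot B^{1/2}_{2,\infty}$, which needs no smallness because the functions are bounded.
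The use of half a derivative is suggested by \cite{NRT}. The resulting pointwise bound
for $\scat q$ is poor on an exceptional set. We cover that set by discs and control
the integral of $|\scat q|^2$ over it by a boundary term, using the identity behind
the Plancherel theorem of \cite{BC}. Power weights are introduced through H\"older's
inequality in Lorentz spaces, as in \cite{ONeil,BLO}.

Theorems \ref{HY} and \ref{Pitt} are proved in sections \ref{HYproof} and
\ref{Pittproof}. Section \ref{Apps} contains the proof of Theorem \ref{Beyond} and two
applications.

\section{Proof of Theorem \ref{HY}}\label{HYproof}

It is enough to prove the estimates in all three theorems for $q\in C_c^\infty$.
Indeed, if $q\in L^2\cap L^p_\beta$, we may approximate $q$ in both norms by such
functions, and then use the continuity of $\scat$ on $L^2$ and Fatou's lemma. From now
on $q\in C_c^\infty$ and $s=\scat q$. \emph{In decompositions such as $q=q_1+q_2$, the
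pieces are always bounded and compactly supported, as is any function called $f$.}

We write $\cau H=(\pi z)^{-1}*H$ for the Cauchy transform. It satisfies $\db\cau H=H$
and maps $L^{4/3}$ to $L^4$.

We recall the similarity principle. Suppose that $m$ is continuous and
$\db m=V\bar m$, with $V$ bounded and compactly supported. Put $g=\bar m/m$ where
$m\neq0$ and $g=1$ elsewhere, and let $u=\cau(Vg)$. Then $me^{-u}$ is entire and $u$
vanishes at infinity. Hence $m=0$ if $m\to0$ at infinity, and $m=e^u$ if $m\to1$.

Applied to $m_1\pm m_2$, this shows that solutions of \eqref{system} are unique. The
integral equation for \eqref{system} is a compact perturbation of the identity on
bounded continuous functions, and it depends smoothly on $k$. Thus the solution exists
and is smooth in $k$. If we set
$$
b(k)=\frac1\pi\int e_kq\bar m_2\,dz,
$$
then $m_1=1+b/z+O(|z|^{-2})$ and $m_2=s/z+O(|z|^{-2})$ at infinity.

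The first lemma collects identities which are essentially known. Part (b) is the
observation behind the Schwarz lemma bound of Astala and P\"aiv\"arinta \cite{AP}, and
part (c) goes back to \cite{BC}.

\begin{lemma}\label{Identities}
{\rm(a)} For $|w|=1$, the function $m_1+wm_2$ has no zeros. The unimodular function
$g_w=\overline{(m_1+wm_2)}/(m_1+wm_2)$ satisfies
\begin{equation}\label{phase}
g_w=e^{\bar u-u},\qquad u=w\,\cau(e_kqg_w),\qquad
s+\bar wb=\frac1\pi\int e_kqg_w\,dz .
\end{equation}

{\rm(b)} We have $|m_2|<|m_1|$. If $G$ is the average of $g_w$ over $|w|=1$, then
$$
\db(m_2/m_1)=e_kqG,\qquad s=\frac1\pi\int e_kqG\,dz .
$$

{\rm(c)} We have $\partial b/\partial\bar k=|s|^2$.
\end{lemma}

\begin{proof}
The function $m=m_1+wm_2$ solves $\db m=we_kq\bar m$ and tends to 1, so $m=e^u$.
Comparing the coefficients of $1/z$ gives the last identity in \eqref{phase}.

By (a), $|m_1|$ and $|m_2|$ are never equal, so the inequality at infinity holds
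everywhere. Expanding $g_w$ in powers of $w$ gives $G=(|m_1|^2-|m_2|^2)/m_1^2$. Now
(b) follows from \eqref{system} and the average of \eqref{phase}.

For (c), differentiate \eqref{system} in $k$ and $\bar k$. We find that the pair
$(\partial_{\bar k}m_1,\,zm_2+\partial_km_2)$ solves the differential equations in
\eqref{system} and tends to $(0,s)$. The same is true of $(\bar sm_2,sm_1)$. By
uniqueness, $\partial_{\bar k}m_1=\bar sm_2$. We compare the coefficients of $1/z$.
\end{proof}

Let $\Delta_hg=g(\cdot+h)-g$. The operator $\Delta_h\cau$ is a Fourier multiplier. Its
symbol $(1-e_{-\xi}(h))/\bar\xi$ is bounded by
\begin{equation}\label{symbol}
2\min(|h|,|\xi|^{-1}).
\end{equation}

\begin{lemma}\label{Weak}
For $H\in L^1\cap L^{4/3}$ and $h\neq0$,
$$
\int\min(1,|\Delta_h\cau H|^2)\,dz\leq C|h|\,\|H\|_{L^1}.
$$
\end{lemma}

\begin{proof}
When $h=1$, the kernel is $\pi^{-1}((z+1)^{-1}-z^{-1})$. It is locally integrable and
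its gradient is $O(|z|^{-3})$ for $|z|\geq2$, so it satisfies H\"ormander's condition.
By \eqref{symbol} and the Calder\'on-Zygmund theorem, $\Delta_1\cau$ is of weak type
$(1,1)$. The substitution $z=hz'$ then gives
$$
|\{|\Delta_h\cau H|>t\}|\leq C|h|\,\|H\|_{L^1}/t .
$$
We multiply by $2t$ and integrate over $0<t<1$.
\end{proof}

We now introduce two quantities,
$$
[g]=\sup_{h\neq0}|h|^{-1/2}\|\Delta_hg\|_{L^2},\qquad
W_f(k)=\sum_{j\in\mathbb{Z}}2^{-j/2}\|\hat f\|_{L^2(B(k,2^j))}.
$$
The sum is finite since $\hat f\in L^2\cap L^\infty$. The next proposition is the main
step in the paper.

\begin{proposition}\label{Besov}
Let $q=q_1+q_2$. For all $k\in\C$, $|w|=1$ and $f$, we have
\begin{gather}
[g_w]\leq C\big(\|q_1\|_{L^1}^{1/2}+W_{q_2}(k)\big),\label{reg}\\
\Big|\int e_kf\,(g_w-1)\,dz\Big|\leq C[g_w]\,W_f(k).\label{pair}
\end{gather}
In particular,
\begin{equation}\label{point}
|s(k)-\hat q_2(k)|+|b(k)|\leq C\big(\|q_1\|_{L^1}+W_{q_2}(k)^2\big).
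\end{equation}
\end{proposition}

\begin{proof}
Fix $k$ and $w$ and write $g=g_w$. From \eqref{phase} we have $g-1\in L^4$ and
\begin{equation}\label{chord}
|\Delta_hg|\leq2\min(1,|\Delta_hu|).
\end{equation}
Lemma \ref{Weak} with $H=e_kqg$ shows that $[g]$ is finite.

Choose a smooth radial $\varphi$ with $0\leq\varphi\leq1$, which equals 1 on
$|\xi|\leq1/2$ and is supported in $|\xi|\leq1$. Let $\Pi_j$ be the multiplier with
symbol $\varphi(2^{-j}\xi)$. Put
$$
F_j=(\Pi_j-\Pi_{j-1})(e_kf),\qquad \tilde g_j=\Pi_{j-3}g,\qquad
a_j=2^{-j/2}\|F_j\|_{L^2}.
$$
Then $\sum F_j=e_kf$ in $L^{4/3}$. Since $\widehat{e_kf}(\xi)=\hat f(k+\xi)$, we have
$\sum a_j\leq W_f(k)$. Writing $g-\tilde g_j$ as an average of differences of $g$, we
obtain
\begin{equation}\label{pieces}
\|\tilde g_j\|_{L^\infty}\leq C,\qquad
\|g-\tilde g_j\|_{L^2}\leq C2^{-j/2}[g],\qquad
\|F_j(g-\tilde g_j)\|_{L^1}\leq Ca_j[g].
\end{equation}
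The functions $F_j$ and $F_j\tilde g_j$ are integrable, and their Fourier transforms
vanish for $|\xi|<2^{j-3}$. Hence both have integral zero, and
$$
\int e_kf\,(g-1)\,dz=\sum_j\int F_j(g-1)\,dz=\sum_j\int F_j(g-\tilde g_j)\,dz .
$$
Now \eqref{pair} follows from \eqref{pieces}.

To prove \eqref{reg}, take $f=q_2$ in the preceding construction and fix $h\neq0$.
Define
\begin{align*}
H&=e_kq_1g+\sum_{2^j|h|>1}F_j(g-\tilde g_j),\\
A&=\sum_{2^j|h|\leq1}\Delta_h\cau(F_jg)+\sum_{2^j|h|>1}\Delta_h\cau(F_j\tilde g_j).
\end{align*}
By \eqref{pieces}, the series for $H$ converges in $L^1$. It also converges in
$L^{4/3}$, because $\|F_j\|_{L^2}\leq\|q_2\|_{L^2}$ and
$\|g-\tilde g_j\|_{L^4}\leq C2^{-j/4}[g]^{1/2}$. Thus \eqref{phase} gives
$$
\bar w\Delta_hu=A+\Delta_h\cau H,\qquad
\|H\|_{L^1}\leq\|q_1\|_{L^1}+C[g]W_{q_2}(k).
$$
In the first sum in $A$ we bound the symbol \eqref{symbol} by $2|h|$. In the second we
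use the support of the Fourier transform of $F_j\tilde g_j$ to bound it by $C2^{-j}$.
This yields
$$
\|A\|_{L^2}\leq C\sum_{2^j|h|\leq1}|h|2^{j/2}a_j+C\sum_{2^j|h|>1}2^{-j/2}a_j
\leq C|h|^{1/2}W_{q_2}(k).
$$
By \eqref{chord}, $|\Delta_hg|\leq2|A|+2\min(1,|\Delta_h\cau H|)$. We apply Lemma
\ref{Weak} and take the supremum over $h$ to obtain
$$
[g]^2\leq C\big(W_{q_2}(k)^2+\|q_1\|_{L^1}+[g]W_{q_2}(k)\big).
$$
The right side is only linear in the finite quantity $[g]$, and \eqref{reg} follows.

Finally, \eqref{phase} with $w=\pm1$ reads
$$
s\pm b-\hat q_2=\frac1\pi\int e_kq_1g_{\pm1}\,dz+\frac1\pi\int e_kq_2(g_{\pm1}-1)\,dz .
$$
Thus \eqref{reg} and \eqref{pair} imply \eqref{point}.
\end{proof}

The bound \eqref{point} is quadratic in $q_2$, so it is of little use where $W_{q_2}$
is large. There we use Lemma \ref{Identities}(c) instead. For a compactly supported
Lipschitz function $\chi$, it gives
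\begin{equation}\label{flux}
\int\chi|s|^2\,dk=-\int b\,\partial_{\bar k}\chi\,dk\leq\int|b|\,|\nabla\chi|\,dk .
\end{equation}
We also need two elementary bounds. Let $\nu$ be a measure of mass at most $M$, and put
$\nu_j(k)=(2^{-j}\nu(B(k,2^j)))^{1/2}$. Then $\nu_j^2\leq2^{-j}M$ and, by Fubini's
theorem, $\int\nu_j^2\,dk\leq\pi2^jM$. Hence for every $R>0$,
\begin{equation}\label{tails}
\Big\|\sum_{2^j\leq R}\nu_j\Big\|_{L^2}\leq C(MR)^{1/2},\qquad
\Big\|\sum_{2^j>R}\nu_j\Big\|_{L^\infty}\leq C(M/R)^{1/2}.
\end{equation}

\begin{lemma}\label{Local}
If $q=q_1+q_2$ and $B$ is a disc of radius $R$, then
$$
\int_B|s|^2\,dk\leq C\big(R\|q_1\|_{L^1}+\|q_2\|_{L^2}^2\big).
$$
\end{lemma}

\begin{proof}
By \eqref{tails} with $d\nu=|\hat q_2|^2dk$, we have
$\int_{2B}W_{q_2}^2\,dk\leq CR\|q_2\|_{L^2}^2$. In \eqref{flux}, choose $\chi\geq0$
equal to 1 on $B$ and supported in $2B$, with $|\nabla\chi|\leq1/R$. Then use
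\eqref{point}.
\end{proof}

The next lemma treats many discs at once. The auxiliary function $f$ is needed only in
section \ref{Pittproof}.

\begin{lemma}\label{Exceptional}
Let $\lambda>0$. Suppose that $q=q_1+q_2$, $\|q_1\|_{L^1}\leq\lambda$ and
$\|q_2\|_{L^2}^2+\|f\|_{L^2}^2\leq M$. Then there are sets $\Omega$ and $E$ such that
$$
\int_\Omega|s|^2\,dk\leq CM\log^2(2+M),\qquad |E|\leq CM/\lambda^2,
$$
and $W_{q_2}+W_f\leq C\lambda^{1/2}$ outside $\Omega\cup E$.
\end{lemma}

\begin{proof}
Let $d\nu=(|\hat q_2|^2+|\hat f|^2)\,dk$, so that $W_{q_2}+W_f\leq2\sum\nu_j$. We
divide the sum into three parts. Put $U=\sum_{2^j\leq1/\lambda}\nu_j$. By
\eqref{tails}, $\|U\|_{L^2}^2\leq CM/\lambda$, and the terms with $2^j>(2+M)/\lambda$
add up to at most $C\lambda^{1/2}$. Let $J$ be the number of remaining indices, those
with $1/\lambda<2^j\leq(2+M)/\lambda$. Then $1\leq J\leq C\log(2+M)$.

For these indices, call a disc $B(k,2^j)$ \emph{heavy} if
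$\nu(B(k,2^j))>\lambda2^j/J^2$. Let $\Omega$ be the open set of centers of heavy discs.
Outside $\Omega$, each of the $J$ remaining terms is at most $\lambda^{1/2}/J$.
Therefore
\begin{equation}\label{outside}
W_{q_2}+W_f\leq C(\lambda^{1/2}+U)\qquad\mbox{outside }\Omega,
\end{equation}
and we may take $E=\{U^2>\lambda\}$.

A heavy disc has $\nu$-measure greater than $J^{-2}$, so a disjoint family of heavy
discs is finite. We select disjoint heavy discs $B_i$, of radii $R_i$, taking at each
stage a largest one that misses those already chosen. Every heavy disc meets some
$B_i$ of at least its own radius. Thus
$$
\Omega\subset\bigcup2B_i,\qquad \sum R_i\leq J^2M/\lambda .
$$
Let $\chi_i$ equal 1 on $2B_i$, vanish outside $3B_i$, and be linear in the radius in
between. Put $\chi=\max_i\chi_i$. Then $|\nabla\chi|\leq\lambda$ and
$\|\nabla\chi\|_{L^1}\leq C\sum R_i$. Also $\chi=1$ on $\Omega$, so $\nabla\chi=0$
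there. Outside $\Omega$, \eqref{point} and \eqref{outside} give
$|b|\leq C(\lambda+U^2)$. By \eqref{flux},
$$
\int_\Omega|s|^2\,dk\leq C\lambda\|\nabla\chi\|_{L^1}+C\lambda\|U\|_{L^2}^2
\leq CJ^2M.\qedhere
$$
\end{proof}

Take $f=0$ in Lemma \ref{Exceptional}. By \eqref{point},
$|s|\leq|\hat q_2|+C\lambda$ outside $\Omega\cup E$. Chebyshev's inequality, applied to
$s$ on $\Omega$ and to $\hat q_2$, gives our basic estimate: if $q=q_1+q_2$ with
$\|q_1\|_{L^1}\leq\lambda$ and $\|q_2\|_{L^2}^2\leq M$, then
\begin{equation}\label{basic}
|\{|s|>C\lambda\}|\leq C\lambda^{-2}M\log^2(2+M).
\end{equation}

The rest of the proof is a rearrangement argument of the kind introduced by Calder\'on
\cite{Calderon}. Let $q^*$ be the decreasing rearrangement of $|q|$, and for $x>0$ set
$$
M(x)=\int_{1/x}^\infty q^*(t)^2\,dt,\qquad
\mathcal{H}(x)=\int_0^{1/x}q^*(t)\,dt+\big(M(x)/x\big)^{1/2}.
$$
Hardy's inequalities give the following bound in terms of Lorentz norms:
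\begin{equation}\label{Hardy}
\|x^{1/P'}\mathcal{H}(x)\|_{L^\rho(dx/x)}\leq C\|q\|_{L^{P,\rho}},\qquad
1<P<2,\quad 1\leq\rho\leq\infty .
\end{equation}
Explicitly, for $2^{-n}\leq x\leq2^{1-n}$ we have
$x^{1/P'}\mathcal{H}(x)\leq C\sum_i2^{-\epsilon|i-n|}2^{i/P}q^*(2^i)$, where
$\epsilon=\min(1/P',1/P-1/2)$, and we apply Young's inequality for sequences.

Now let $q_1$ be the restriction of $q$ to a set of measure $1/x$ on which $|q|$ is
largest. Then \eqref{basic} with $\lambda=\mathcal{H}(x)$ gives
\begin{equation}\label{rearr}
s^*\big(Cx\log^2(2+M(x))\big)\leq C\mathcal{H}(x),\qquad x>0 .
\end{equation}
Since $M(x)\leq\|q\|_{L^2}^2$, a change of variables and \eqref{Hardy} yield
$$
\|s\|_{L^{p'}}^{p'}\leq C\log^2(2+\|q\|_{L^2})\int_0^\infty\mathcal{H}(x)^{p'}dx
\leq C\log^2(2+\|q\|_{L^2})\,\|q\|_{L^{p,p'}}^{p'} .
$$
As $L^p\subset L^{p,p'}$, Theorem \ref{HY} follows.\hfill$\Box$

\section{Proof of Theorem \ref{Pitt}}\label{Pittproof}

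We begin with necessity. By \eqref{point} with $q_1=0$,
\begin{equation}\label{linear}
\lim_{\epsilon\to0}\epsilon^{-1}\scat(\epsilon q)(k)=\hat q(k)\qquad\mbox{for all }k .
\end{equation}
Thus \eqref{goal} and Fatou's lemma imply the same estimate for the Fourier transform.
For the Fourier transform the conditions \eqref{conditions} are classical. Dilations
give the equality, modulations and translations give $\alpha,\beta\geq0$, local
integrability of the weight gives $\alpha<2/r$, and these imply $\beta<2/p'$.

For sufficiency, the plan is as follows. After a dilation, the logarithm in
\eqref{rearr} affects only the small values of $s$. We show that for these values
either one of the weights gains a power, which absorbs the logarithm.

We will use a standard decomposition. If $1<Q<2$, $\|f\|_{L^{Q,\infty}}\leq N$ and
$\lambda>0$, then cutting $f$ at a suitable height gives
\begin{equation}\label{split}
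f=f_1+f_2,\qquad \|f_1\|_{L^1}\leq\lambda,\qquad
\|f_2\|_{L^2}^2\leq CN^{Q'}\lambda^{2-Q'} .
\end{equation}
Indeed, at height $t$ we have $\|f_1\|_{L^1}\leq CN^Qt^{1-Q}$ and
$\|f_2\|_{L^2}^2\leq CN^Qt^{2-Q}$. We write $B_R=B(0,R)$.

\begin{lemma}\label{Normalized}
Let $1<P<2$, $1\leq\rho<\infty$ and $\|q\|_{L^{P,\rho}}\leq N$. We may write
$s=s_0+s_1$, with $|s_1|\leq|s|$, so that
$$
|\{s_0\neq0\}|+\|s_0\|_{L^{P',\rho}}+\|s_1\|_{L^\infty}\leq C
$$
and, for $2\leq t<P'$, $\epsilon>0$ and $R\geq1$,
\begin{equation}\label{growth}
\|s_1\|_{L^t(B_R)}\leq C_\epsilon R^{P(1/t-1/P')+\epsilon}.
\end{equation}
Here the constants may depend on $N$.
\end{lemma}

\begin{proof}
We have $q^*(t)\leq Ct^{-1/P}$. Hence $\mathcal{H}(1)\leq C$, and $M(x)\leq C$ for
$x\leq1$. By \eqref{rearr}, there is a constant $C_0$ such that
$s^*(C_0x)\leq C\mathcal{H}(x)$ for $x\leq1$. Let $s_0$ be the restriction of $s$ to
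the set where $|s|>s^*(C_0)$. The first assertion follows from \eqref{Hardy}.

Next, \eqref{basic} and \eqref{split} give
$$
|\{|s|>C\lambda\}|\leq C\lambda^{-P'}\log^2(2+1/\lambda).
$$
As $s_1$ is bounded, it follows that $\|s_1\|_{L^\sigma}\leq C_\sigma$ for every
$\sigma>P'$. Lemma \ref{Local} and \eqref{split} with $\lambda=R^{1-P}$ give
$\|s\|_{L^2(B_R)}\leq CR^{1-P/2}$. H\"older's inequality now bounds
$\|s_1\|_{L^t(B_R)}$ by $C_\sigma$ times $R$ to the power
$$
\Big(1-\frac P2\Big)\frac{1/t-1/\sigma}{1/2-1/\sigma}.
$$
This power tends to $P(1/t-1/P')$ as $\sigma\to P'$, which proves \eqref{growth}.
\end{proof}

Assume \eqref{conditions}, and define $P$ by
$$
\frac1P=\frac1p+\frac\beta2,\qquad\mbox{so that}\qquad
\frac1{P'}=\frac1r-\frac\alpha2 .
$$
We have $1>1/P\geq1/p\geq1/r\geq1/P'$. Since $(\alpha,\beta)\neq(0,0)$, it follows that
$1<P<2$. From \eqref{system}, the dilation $q_\ell(z)=\ell^{-1}q(z/\ell)$ satisfies
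\begin{equation}\label{dilation}
\scat q_\ell(k)=\ell\,\scat q(\ell k).
\end{equation}
It multiplies both sides of \eqref{goal} by $\ell^{2/P-1}$, so we may assume that
$\|q\|_{L^p_\beta}=1$.

We use H\"older's inequality in Lorentz spaces \cite[Theorem 3.4]{ONeil} together with
the fact that $|\cdot|^{-\beta}\in L^{2/\beta,\infty}$. This gives
$\|q\|_{L^{P,r}}\leq C\|q\|_{L^{P,p}}\leq C$, so Lemma \ref{Normalized} applies with
$\rho=r$. The same H\"older inequality gives
$$
\|s_0\|_{L^r_{-\alpha}}\leq C\|s_0\|_{L^{P',r}}\leq C .
$$
It remains to show that $\|s_1\|_{L^r_{-\alpha}}\leq C$.

\medskip\noindent\emph{The case $\alpha>0$.}
The disc $B_1$ contributes a bounded amount, since $s_1$ is bounded and $\alpha r<2$.
Let $t=\max(r,2)$ and note that $t<P'$. For $R\geq1$, H\"older's inequality and
\eqref{growth} give
$$
\|s_1\|_{L^r(B_R)}\leq C_\epsilon R^{2(1/r-1/t)+P(1/t-1/P')+\epsilon}
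=C_\epsilon R^{\alpha-(2-P)(1/t-1/P')+\epsilon}.
$$
For small $\epsilon$ the exponent is less than $\alpha$, and we may sum over dyadic
annuli.

\medskip\noindent\emph{The case $\alpha=0$.}
Now $\beta>0$ and $r=P'>2$. Since $s_1$ is bounded, it suffices to find $\eta>0$ such
that
\begin{equation}\label{gain}
|\{|s|>C\lambda\}|\leq C\lambda^{-r+\eta},\qquad 0<\lambda\leq1 .
\end{equation}
The idea is that the part of $q$ in a disc of radius $\lambda$ contributes only
$O(\lambda)$ to $s$, however large that part may be.

Let $\phi$ be smooth, equal to 1 on $B_\lambda$ and supported in $B_{2\lambda}$, with
$0\leq\phi\leq1$ and $|\nabla\phi|\leq C/\lambda$. By Lemma \ref{Identities}(b),
\begin{equation}\label{disc}
\Big|\int e_k\phi qG\,dz\Big|=\Big|\int\frac{m_2}{m_1}\,\db\phi\,dz\Big|\leq C\lambda .
\end{equation}
Put $f=(1-\phi)q$. Choose $Q$ with $P<Q<\min(p,2)$ and let $\beta'=2/Q-2/p$. Then
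$0<\beta'<\beta$ and
$$
\|f\|_{L^{Q,\infty}}\leq C\|f\|_{L^p_{\beta'}}\leq C\lambda^{\beta'-\beta}
=C\lambda^{2/Q-2/P}.
$$
By \eqref{split}, $f=f_1+f_2$ with $\|f_1\|_{L^1}\leq\lambda$ and
$$
\|f_2\|_{L^2}^2\leq C\lambda^{-Q'(2/P-1)}=C\lambda^{2-r+\kappa},\qquad
\kappa=(r-Q')(2/P-1)>0 .
$$
Let $L=\lambda^{-\kappa/r}\geq1$. Using \eqref{split} with exponent $P$, write
$q=q_1+q_2$ with $\|q_1\|_{L^1}\leq L\lambda$ and
$\|q_2\|_{L^2}^2\leq C(L\lambda)^{2-r}$. Our choice of $L$ gives
$$
\|q_2\|_{L^2}^2+\|Lf_2\|_{L^2}^2\leq M:=C(L\lambda)^{2-r}.
$$
We apply Lemma \ref{Exceptional} with $L\lambda$ in place of $\lambda$ and $Lf_2$ in
place of $f$. For $k\notin\Omega\cup E$, the lemma and \eqref{reg} give
$$
\sup_{|w|=1}[g_w]\leq C(L\lambda)^{1/2},\qquad W_{f_2}(k)\leq CL^{-1}(L\lambda)^{1/2}.
$$
We average \eqref{pair} over $w$ to obtain $|\int e_kf_2(G-1)\,dz|\leq C\lambda$ for
these $k$. By Lemma \ref{Identities}(b),
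$$
\pi s(k)=\int e_k\phi qG\,dz+\int e_kf_1G\,dz+\int e_kf_2(G-1)\,dz+\pi\hat f_2(k).
$$
Using \eqref{disc} and $|G|\leq1$, we conclude that $|s|\leq|\hat f_2|+C\lambda$
outside $\Omega\cup E$. Chebyshev's inequality now gives
$$
|\{|s|>C\lambda\}|\leq C\lambda^{-2}M\log^2(2+M)
\leq C\lambda^{-r+\kappa(1-2/r)}\log^2(2+1/\lambda).
$$
This proves \eqref{gain} for any $\eta<\kappa(1-2/r)$ and completes the
proof.\hfill$\Box$

\section{Applications and Examples}\label{Apps}

We first prove the estimates that distinguish $\scat$ from the Fourier transform.

\begin{proof}[Proof of Theorem \ref{Beyond}]
Cutting $q$ at height $R$ in Lemma \ref{Local} gives
$$
\int_{B_R}|s|^2\,dk\leq C\int\min(|q|^2,R|q|)\,dz .
$$
We multiply by $R^{p-3}$ and integrate over $R>0$ to obtain \eqref{exclusion}.

Next let $p\gamma<\alpha\leq2\gamma$ and $\|q\|_{L^p}\leq1$. We apply Lemma
\ref{Normalized} with $P=p$ and $\rho=r$. We have $|k|^{-\alpha}\leq1+|k|^{-2\gamma}$,
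and $s_0$ vanishes outside a set of measure at most $C$. Thus H\"older's inequality in
Lorentz spaces gives $\|s_0\|_{L^r_{-\alpha}}\leq C$. For $s_1$, we use the sup bound on
$B_1$, and \eqref{growth} with $t=r$ on dyadic annuli. The sum converges because
$\alpha>p\gamma$.

Conversely, suppose that the set in the theorem is bounded in $L^r_{-\alpha}$. By
\eqref{dilation}, every $q\in C_c^\infty$ satisfies
\begin{equation}\label{theta}
\|\scat q\|_{L^r_{-\alpha}}\leq C\|q\|_{L^p}^\theta,\qquad
\theta=\frac{1+\alpha-2/r}{2/p-1}.
\end{equation}
By \eqref{linear} we must have $\theta\leq1$, that is, $\alpha\leq2\gamma$.

For the other condition we test on a potential concentrated near a line segment. Let
$\psi\geq0$ be a smooth even function supported in $[-1,1]$ with integral 1. For
$R\geq2$ and $\delta>0$, put
$$
q(x_1+ix_2)=\delta R\,\psi(Rx_1)\psi(x_2).
$$
Then $\hat q(k_1+ik_2)=\pi^{-1}\delta\,\Psi(k_1)\Psi(k_2/R)$, where $\Psi$ is a Schwartz
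function and $\Psi\geq1/2$ on $[-1/2,1/2]$. It follows that
$$
\|\hat q\|_{L^2(B(k,2^j))}^2\leq C\delta^2\min(4^j,2^j,R),
$$
and so $W_q\leq C\delta\log R$. By \eqref{point},
$|s-\hat q|\leq C\delta^2\log^2R$. If $\delta=c/\log^2R$ with $c$ small, then
$|s|\geq\delta/(8\pi)$ for $|k_1|\leq1/2$ and $R/4\leq k_2\leq R/2$. Hence
$$
\|s\|_{L^r_{-\alpha}}\geq c\,\delta R^{1/r-\alpha},\qquad
\|q\|_{L^p}=C\delta R^{1/p'} .
$$
Letting $R\to\infty$ in \eqref{theta} gives $1/r-\alpha\leq\theta/p'$, which simplifies
to $\alpha\geq p\gamma$.
\end{proof}

Our first application is to the defocusing Davey-Stewartson II equation, normalized as
in \cite{NRT}. A solution with initial data $q_0\in L^2$ satisfies
$|\scat q(t)|=|\scat q_0|$. Because the map of \cite{NRT} is an involution, the roles of
$q$ and $\scat q$ in \eqref{goal} may be exchanged. The cases with $p=2$ give
non-linear Sobolev and Hardy inequalities: for $0<\beta<1$,
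$$
\sup_t\Big(\|q(t)\|_{L^{2/(1-\beta)}}+\|q(t)\|_{L^2_{-\beta}}\Big)
\leq C\|\scat q_0\|_{L^2_\beta}.
$$
The right side is a conserved quantity, and the constant does not depend on the mass of
the solution.

Our second application is an uncertainty principle. For large potentials it is stronger
than Heisenberg's inequality for the Fourier transform.

\begin{proposition}\label{Heisenberg}
For every $q\in L^2$,
$$
\|q\|_{L^2_1}\,\|\scat q\|_{L^2_1}\geq c\,\big(\|q\|_{L^2}^2+\|q\|_{L^2}^3\big).
$$
\end{proposition}

\begin{proof}
We may assume that $q\neq0$ and that the left side is finite. Put $M=\|q\|_{L^2}^2$,
$\ell=M^{-1/2}\|q\|_{L^2_1}$ and $R=M^{-1/2}\|\scat q\|_{L^2_1}$. The Plancherel
identity and Chebyshev's inequality give $\int_{B_{2R}}|\scat q|^2\,dk\geq3M/4$.
Theorem \ref{Pitt} with $p=r=2$ and $\alpha=\beta=1/2$ gives
$$
M/R\leq C\int|z||q|^2\,dz\leq CM\ell .
$$
The estimate \eqref{exclusion} with $p=3/2$, and H\"older's inequality with the weight
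$1+|z|^2/\ell^2$, give
$$
MR^{-1/2}\leq C\int|q|^{3/2}\,dz\leq CM^{3/4}\ell^{1/2}.
$$
Thus $R\ell\geq c\max(1,M^{1/2})$, which is the assertion.
\end{proof}

We end with some questions that our argument leaves open.
\begin{enumerate}
\item Can the logarithm be removed from Theorem \ref{HY}? It enters only through the
number of scales in Lemma \ref{Exceptional}.
\item Is the best constant in \eqref{goal} the same as for the Fourier transform? By
\eqref{linear}, it cannot be smaller.
\item Does Theorem \ref{Beyond} hold on the boundary $\alpha=p\gamma$ when $r>2$? The
case $r=2$ is \eqref{exclusion}.
\item Our estimates are bounds for potentials in $L^2$. In what sense, if any, does
$\scat$ extend continuously to $L^p$ for $p<2$?
\end{enumerate}

\end{document}
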